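\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[pdfencoding=auto]{hyperref}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\D^{\mathsf{b}}}
\newcommand{\Dsg}{\D_{\mathsf{sg}}}
\newcommand{\Dcsg}{\D_{\mathsf{csg}}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\iHom}{\mathcal{H}\mathit{om}}
\newcommand{\Thick}{\mathsf{Thick}}
\newcommand{\phat}{{}^{^\wedge}_p}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak{a}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

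\title[Matrix factorisations and the singularity category of $C^*BG$]
{Matrix factorisations and the singularity category of $C^*BG$ for
groups with cyclic Sylow $p$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benson and Greenlees determined the singularity and cosingularity
categories of a family of $A_\infty$ algebras which includes $H^*BG$
and $H_*\Omega BG\phat$ for a finite group $G$ with cyclic Sylow
$p$-subgroups. We give a short proof of their theorem by realising
these algebras as endomorphism algebras of rank one matrix
factorisations of a monomial $x^h\tau^\ell$. The list of
indecomposables then comes from diagonalising a matrix, and Koszul
duality comes from interchanging $x$ and $\tau$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the main theorem of
Benson and Greenlees~\cite{BG}, which concerns the following pair of
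$A_\infty$ algebras over a field $k$.

Fix integers $a$, $b$, $h$, $\ell$ with $h,\ell\ge 2$ and
$ah-b\ell=1$. These conditions force $a$ and $b$ to be coprime,
non-zero, and of the same sign. All gradings are homological. Let
\[ A=k[\tau]\oplus k[\tau]\xi,\qquad |\tau|=2b,\quad |\xi|=2a-1, \]
be the strictly unital $A_\infty$ algebra whose operations are
$k[\tau]$-multilinear and satisfy
\[ m_h(\xi,\dots,\xi)=(-1)^{h(h-1)/2}\tau^\ell,\qquad
   m_n(\xi,\dots,\xi)=0\quad (n\ne h). \]
Its partner $B=k[x]\oplus k[x]t$, with $|x|=-2a$ and $|t|=-2b-1$, is
obtained by the substitution
\begin{equation}\label{eq:swap}
(a,b,h,\ell,\tau,\xi)\longleftrightarrow(-b,-a,\ell,h,x,t).
\end{equation}
Put $K=k[\tau,\tau^{-1}]$ and $A[\tau^{-1}]=K\otimes_{k[\tau]}A$. For
any of these algebras $\fa$, let $\D(\fa)$ be the derived category of
left modules, and $\Db(\fa)$ the full subcategory of modules whose
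homology is finitely generated over $H_*\fa$. For $\fa=A$ or $B$, the
singularity and cosingularity categories are the Verdier quotients
\[ \Dsg(\fa)=\Db(\fa)/\Thick(\fa),\qquad
   \Dcsg(\fa)=\Db(\fa)/\Thick(k). \]

\begin{theorem}[{\cite[Theorem~1.1]{BG}}]\label{th:main}
Koszul duality is a triangulated equivalence $\Db(A)\simeq\Db(B)$,
and it gives rise to triangulated equivalences
\[ \Dcsg(A)\simeq\Db(A[\tau^{-1}])\simeq\Dsg(B). \]
These three categories are Krull--Schmidt. Up to isomorphism there are
$|b|(h-1)$ indecomposables, forming $\lfloor h/2\rfloor$ orbits under
the shift $\Sigma$. The Auslander--Reiten translate is
$T=\Sigma^{-2a}$, and the Auslander--Reiten quiver is the cylinder
$\bZ A_{h-1}/T^{|b|}$, of height $h-1$ and circumference $|b|$, whose
ends are interchanged by $\Sigma$.
\end{theorem}

The motivating case is the following. Let $k$ have odd characteristic
$p$, and let $G$ be a finite group whose Sylow $p$-subgroups are cyclic
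of order $p^n$, with inertial index $q>1$.

\begin{theorem}[{\cite[Theorem~1.2]{BG}}]\label{th:groups}
Put $h=p^n-(p^n-1)/q$. The Koszul duality
$\Db(C^*BG)\simeq\Db(C_*\Omega BG\phat)$ gives rise to equivalences of
Krull--Schmidt triangulated categories
\begin{gather*}
\Dcsg(C_*\Omega BG\phat)\simeq\Db(C_*\Omega BG\phat)[\tau^{-1}]
  \simeq\Dsg(C^*BG),\\
\Dcsg(C^*BG)\simeq\Db(C^*BG)[x^{-1}]\simeq\Dsg(C_*\Omega BG\phat).
\end{gather*}
Those in the first line have $(q-1)(h-1)$ indecomposables in
$\lfloor h/2\rfloor$ orbits under $\Sigma$, and those in the second
have $q(p^n-1)$ indecomposables in $\lfloor p^n/2\rfloor$ orbits.
\end{theorem}

The proof in~\cite{BG} takes the equivalence $\Db(A)\simeq\Db(B)$ from
Greenlees and Stevenson~\cite{GS}. It builds a DG model $Q$ for $A$ by
generators and relations, and computes Hochschild cohomology, using its
invariance under Koszul duality, to show that the objects of
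$\Db(A[\tau^{-1}])$ are small. This leads to a Tate duality. Together
with a spectral sequence computation of endomorphism rings, the duality
identifies the Auslander--Reiten triangles, and an argument of
Harada--Sai type shows that no indecomposables have been missed.
Greenlees~\cite{Gr} has since described $\Dsg(C^*BG)$ for a general
finite group in terms of a localisation of $C_*\Omega BG\phat$, but we
know of no other proof of the classification.

Our starting point is that the relation $ah-b\ell=1$ says exactly that
$w=x^h\tau^\ell$ has degree $-2$, so that it can be the square of a
differential. We show that $A$ and $B$ are the endomorphism algebras of
the matrix factorisations $w=x\cdot(w/x)$ and $w=\tau\cdot(w/\tau)$.
Once $\tau$ is inverted we are working with polynomials in one variable
over the graded field $K$, and every matrix factorisation can be
diagonalised. This gives a finite list of indecomposables at the
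outset, and the smallness of the objects of $\Db(A[\tau^{-1}])$ is a
formal consequence of that finiteness. We need no Hochschild
cohomology, spectral sequences, Tate duality or internal grading, and
the cases $h=2$ and $\ell=2$ are not exceptional. The equivalence
$\Db(A)\simeq\Db(B)$ is proved along the way, so no result of~\cite{BG}
or~\cite{GS} is used.

The individual ingredients have a history. Matrix factorisations are
due to Eisenbud~\cite{Ei}. Their classification for a power of one
variable is classical, and Takahashi~\cite{Ta} relates the graded
version to quivers of type~$A$. The principle that higher products on
an exterior algebra record the coefficients of a potential appears in
Dyckerhoff~\cite{Dy}; see also Tu~\cite{Tu}, and Lazarev's description
of two-cell $A_\infty$ algebras by power series~\cite{La}. A model for
$\Dsg(B)$ in terms of $k[x]/(x^h)$ already occurs in Section~16
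of~\cite{BG}, where it is deduced from the classification by means of a
theorem of Amiot. Our contribution is to construct a model of this kind
directly, and to derive the whole theorem from it.

\section{Matrix factorisations}\label{se:MF}

In this section we introduce the factorisations of rank one and prove
two lemmas about them. Let $S=k[x,\tau]$, with $|x|=-2a$ and
$|\tau|=2b$, let $w=x^h\tau^\ell$, and let $R$ be either $S$ or
$S[\tau^{-1}]=K[x]$.

A \emph{matrix factorisation} is a finitely generated graded free
$R$-module $X$ with an $R$-linear endomorphism $d$ of degree $-1$ such
that $d^2=w$. The $R$-linear maps between two of these form a complex
$\iHom_R(X,Y)$, with differential
$\partial\phi=d\phi-(-1)^{|\phi|}\phi d$. Taking $H_0$ of these
complexes gives the homotopy category $\MF(R)$. It is triangulated,
with shifts and cones formed as for complexes. A short exact sequence
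of factorisations splits as a sequence of graded modules, and so gives
a triangle.

In any triangulated category we write
$\Hom_n(X,Y)=\Hom(\Sigma^nX,Y)$. We write $\langle X,Y,\dots\rangle$
for the smallest full subcategory containing the listed objects and
closed under isomorphisms, shifts and cones.

\begin{definition}
For a monomial $f\in S$ dividing $w$ in $S$, let $M(f)=Ru\oplus Rv$ be
the factorisation with
\[ |u|=0,\qquad |v|=|f|+1,\qquad dv=fu,\qquad du=(w/f)v. \]
\end{definition}

Define odd endomorphisms $\theta$ and $\eta$ of $M(f)$ by
$\theta(u)=v$, $\eta(v)=u$ and $\theta(v)=\eta(u)=0$. Then
\begin{equation}\label{eq:theta}
\partial\theta=f,\qquad \partial\eta=w/f.
\end{equation}
In particular, $M(f)$ is zero in $\MF(R)$ if $f$ or $w/f$ is a unit
in $R$.

A map of even degree from $M(f)$ to $M(g)$ has the form
$u\mapsto\alpha u$, $v\mapsto\beta v$, and we denote it by
$[\alpha,\beta]$. It is a cycle if and only if $f\alpha=g\beta$.

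\begin{lemma}\label{le:triangle}
If $e$, $f$, $g$ are monomials with $efg$ dividing $w$, then there is a
triangle
\[ \Sigma^{|g|}M(ef)
\xrightarrow{\left(\begin{smallmatrix}{[1,f]}\\{-[g,1]}\end{smallmatrix}\right)}
\Sigma^{|g|}M(e)\oplus M(efg)
\xrightarrow{([g,1],\ [1,f])} M(eg). \]
In particular, the cone of $[g,1]\colon\Sigma^{|g|}M(f)\to M(fg)$ is
$M(g)$, the cone of $[1,f]\colon M(fg)\to M(g)$ is a shift of $M(f)$,
and $M(x^i)$ lies in $\langle M(x)\rangle$ for $0\le i\le h$.
\end{lemma}
\begin{proof}
The maps are cycles. They form a short exact sequence on the multiples
of $u$, and also on the multiples of $v$, so we obtain a triangle. For
the remaining statements take $e=1$, and use induction on $i$.
\end{proof}

\begin{lemma}\label{le:hom}
For any factorisation $Y$, evaluation at $v$ induces an isomorphism
\[ \Hom_n(M(f),Y)\cong H_{n+|f|+1}(Y/fY). \]
\end{lemma}
\begin{proof}
We have $(\partial\phi)(v)=d\phi(v)-(-1)^{|\phi|}f\phi(u)$. Since $f$
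acts injectively on $Y$, a cycle which vanishes on $v$ is zero.
Applying this to $\partial\phi$, we see that $\phi$ is a cycle as soon
as $(\partial\phi)(v)=0$. So evaluation at $v$ identifies the cycles
with $\{y\in Y\mid dy\in fY\}$, and the boundaries with $dY+fY$.
\end{proof}

\section{Indecomposables and Auslander--Reiten triangles}\label{se:AR}

We now show that $\cT=\MF(K[x])$ has the structure described in
Theorem~\ref{th:main}. Write $X_i=M(x^i)$ for $0\le i\le h$, and
$T=\Sigma^{-2a}$. By~\eqref{eq:theta}, both $X_0$ and $X_h$ are zero
in $\cT$.

\begin{proposition}\label{pr:diagonal}
Each object of $\cT$ is isomorphic to a finite direct sum of objects
$\Sigma^{2n}X_i$ with $0<i<h$.
\end{proposition}
\begin{proof}
Since $K[x]$ lies in even degrees, a factorisation $X$ consists of two
maps of free modules $X_{\rm odd}\rightleftarrows X_{\rm even}$ whose
composites are both $w$. In particular the two ranks are equal. The
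leading coefficient of a non-zero homogeneous polynomial in $K[x]$ is a
unit, so we can divide by it, and division with remainder preserves
homogeneity. The row and column operations of the Smith normal form
algorithm therefore make $X_{\rm odd}\to X_{\rm even}$ diagonal in
suitable homogeneous bases. The other map is $w$ times the inverse
matrix, so it too is diagonal. Each diagonal entry divides $w$, and so
is a unit times $x^i$ with $0\le i\le h$. Now rescale the basis, and
discard the summands with $i=0$ or $i=h$.
\end{proof}

\begin{lemma}\label{le:iso}
Let $0<i,j<h$.
\begin{enumerate}
\item[\rm (i)] A morphism $[\alpha,\beta]\colon\Sigma^{2n}X_j\to X_i$
is invertible in $\cT$ if and only if $x$ divides neither $\alpha$
nor $\beta$.
\item[\rm (ii)] We have $\Sigma^{2n}X_j\cong X_i$ if and only if $i=j$
and $b$ divides $n$.
\item[\rm (iii)] The ring $\End_\cT(X_i)$ is local, with residue
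field $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The differentials of $X_i$ and $X_j$ vanish modulo $x$, so homotopic
maps agree modulo $x$. An isomorphism in $\cT$ is therefore bijective
modulo $x$, and then $x$ divides neither $\alpha$ nor $\beta$.

Conversely, if $x$ divides neither, then $x^j\alpha=x^i\beta$ gives
$i=j$ and $\alpha=\beta$. The constant term of $\alpha$ is a non-zero
element of $K$ of degree $2n$. So $b$ divides $n$, and $\alpha$ is a
unit modulo $x^i$. Since $x^i$ is null homotopic on $X_i$,
multiplication by $\alpha$ is invertible in $\cT$. This proves~(i).
It also proves~(ii), because $\tau$ gives an isomorphism
$\Sigma^{2b}X_i\cong X_i$. Finally, taking the constant term is a
homomorphism $\End_\cT(X_i)\to k$, and by~(i) its kernel is the set of
non-units.
\end{proof}

Thus $\cT$ is a Krull--Schmidt category. Recall from
Happel~\cite[Section~I.4]{Ha} that a triangle $X\to Y\to Z$ with $X$
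and $Z$ indecomposable is an \emph{Auslander--Reiten triangle} if the
maps to $Z$ which factor through $Y\to Z$ are exactly those which are
not split epimorphisms. In that case $X$ is the translate of $Z$, and
the arrows ending at $Z$ in the Auslander--Reiten quiver correspond to
the indecomposable summands of $Y$.

\begin{theorem}\label{th:T}
The category $\cT$ has $|b|(h-1)$ isomorphism classes of
indecomposables. Its Auslander--Reiten triangles are the even shifts of
\begin{equation}\label{eq:AR}
TX_i\longrightarrow TX_{i-1}\oplus X_{i+1}
\xrightarrow{([x,1],\ [1,x])}X_i\qquad(0<i<h),
\end{equation}
and its Auslander--Reiten quiver is $\bZ A_{h-1}/T^{|b|}$. The shift
interchanges the ends of this cylinder, and has $\lfloor h/2\rfloor$
orbits on the vertices.
\end{theorem}
\begin{proof}
Since $a$ and $b$ are coprime, Proposition~\ref{pr:diagonal} and
Lemma~\ref{le:iso} show that the objects $T^nX_i$, with $0<i<h$ and $n$
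taken modulo $|b|$, list the indecomposables without repetition.

The triangle~\eqref{eq:AR} is the case $e=x^{i-1}$, $f=g=x$ of
Lemma~\ref{le:triangle}. It does not split, because $X_i$ is not a
summand of the middle term. Let
$[\alpha,\beta]\colon\Sigma^{2n}X_j\to X_i$ be a non-isomorphism from
an indecomposable. By Lemma~\ref{le:iso}, $x$ divides $\alpha$ or
$\beta$. In the first case the map factors through $TX_{i-1}$ as
$[x,1]\circ[\alpha/x,\beta]$, and in the second it factors through
$X_{i+1}$ as $[1,x]\circ[\alpha,\beta/x]$. So~\eqref{eq:AR} is an
Auslander--Reiten triangle. The arrows of the quiver are therefore
\[ T^{n+1}X_i\to T^nX_{i+1}\to T^nX_i\qquad(0<i<h-1), \]
and this describes $\bZ A_{h-1}/T^{|b|}$.

In $\Sigma X_i$ the even basis element is $v$, now in degree $2-2ai$,
and $d(-\tau^{-\ell}u)=x^{h-i}v$. Hence
$\Sigma X_i\cong\Sigma^{2-2ai}X_{h-i}$. So $\Sigma$ exchanges rows $i$
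and $h-i$ of the cylinder, while $\Sigma^2$ is transitive on each row.
The orbits thus correspond to the $\lfloor h/2\rfloor$ sets
$\{i,h-i\}$.
\end{proof}

\section{\texorpdfstring{The DG algebra $E$}{The DG algebra E}}\label{se:E}

In this section we relate matrix factorisations to $A$. Working over
$S$, put
\[ P=M(x),\qquad P'=M(\tau),\qquad E=\iHom_S(P,P)^{\mathsf{op}}. \]
Then $S$ is central in the DG algebra $E$, and we have an exact functor
\[ F=\iHom_S(P,-)\colon\MF(S)\to\D(E),\qquad FP=E. \]
Passing to the opposite algebra introduces a sign in products of odd
elements, so in $E$ we have
\[ \theta^2=\eta^2=0,\qquad\theta\eta+\eta\theta=-1,\qquad
   \partial\theta=x,\qquad\partial\eta=x^{h-1}\tau^\ell. \]
The elements $\xi_n$ in the next proof are a solution, in $2\times2$
matrices, of the equations used in~\cite{BG} to define $Q$.

\begin{theorem}\label{th:model}
There is a $k[\tau]$-linear quasi-isomorphism of $A_\infty$ algebras
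$A\to E$, after a possible change of sign of the generator $\tau$
of $A$.
\end{theorem}
\begin{proof}
Let $c_n=x^{h-1-n}\tau^\ell$ for $0\le n<h$ and $c_n=0$ for $n\ge h$.
Put
\[ \xi_1=\eta-c_1\theta,\qquad \xi_n=-c_n\theta\quad(n\ge2), \]
so that $|\xi_n|=2an-1$. For all $n\ge1$, the relations in $E$ give
\begin{equation}\label{eq:MC}
\partial\xi_n+\sum_{i+j=n}\xi_i\xi_j=c_{n-1}-xc_n=
\begin{cases}\tau^\ell&n=h\\0&n\ne h.\end{cases}
\end{equation}

We claim that these are the equations of an $A_\infty$ morphism. Write
the operations in bar form, as maps $\mu_n$ of degree $-1$ on the
suspension. On $E$ they are $\mu_1(sy)=-s\,\partial y$ and
$\mu_2(sy,sz)=(-1)^{|y|}s(yz)$. On $A$ we have
$\mu_h(s\xi,\dots,s\xi)=\pm s\tau^\ell$. Replacing $\xi$ and $\tau$ by
$(-1)^a\xi$ and $(-1)^b\tau$ reverses this sign, since $ah-b\ell=1$, so
we may take it to be negative. Define $k[\tau]$-multilinear maps
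$\varphi_n$ by
\[ \varphi_1(s1)=s1,\qquad\varphi_n(s\xi,\dots,s\xi)=s\xi_n, \]
and by letting $\varphi_n$ vanish when $n\ge2$ and some argument is
$s1$. The equations to be checked are
\[ \mu_1\varphi_n+\sum_{i+j=n}\mu_2(\varphi_i\otimes\varphi_j)
 =\sum_{i+r+j=n}\varphi_{i+1+j}
   (1^{\otimes i}\otimes\mu_r\otimes1^{\otimes j}). \]
If some argument is $s1$, they hold by strict unitality. On
$(s\xi,\dots,s\xi)$, the left hand side is
$-s(\partial\xi_n+\sum\xi_i\xi_j)$. On the right hand side only $r=h$
can contribute, and as $\mu_h$ produces a multiple of $s1$, it
contributes only when $i=j=0$. So the right hand side is $-s\tau^\ell$
for $n=h$ and zero otherwise, in agreement with~\eqref{eq:MC}.

Since $h\ge2$, the differential on $P/xP$ is zero. So
Lemma~\ref{le:hom} identifies $H_*E$ with a shift of
$k[\tau]v\oplus k[\tau]u$, sending $1$ to $v$ and $\xi_1$ to $u$. Hence
$\varphi$ is a quasi-isomorphism.
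\end{proof}

We use two general facts about $A_\infty$ modules, for which see
Keller~\cite{Ke2} and Lef\`evre-Hasegawa~\cite{LH}. The first is that
restriction along a quasi-isomorphism of algebras is an equivalence of
derived categories, preserving homology and the free module of rank
one; for a DG algebra, the derived category is the usual one. We may
therefore identify
\[ \Db(A)=\Db(E),\qquad\Db(A[\tau^{-1}])=\Db(E[\tau^{-1}]). \]
Their objects are the DG modules with homology finitely generated over
$k[\tau]$ and over $K$ respectively. The second fact is that every
object of $\D(A)$ is isomorphic to a strictly unital module with
$m_1=0$. It has the following standard consequence.

\begin{lemma}\label{le:k}
An $A$-module with homology of finite total dimension lies in
$\langle k\rangle$. Moreover, $FP'\cong\Sigma^{2a-1}k$.
\end{lemma}
\begin{proof}
Take a strictly unital model with $m_1=0$. For $n\ge1$ and non-constant
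monomials $y_1,\dots,y_n\in A$, the operator $m_{n+1}(y_1,\dots,y_n,-)$
has degree $n-1+\sum|y_i|$. If $a,b>0$ then each $|y_i|\ge1$ and this
degree is positive. If $a,b<0$ then each $|y_i|\le-2$ and it is
negative. So a non-zero element of highest, respectively lowest, degree
spans a submodule which is a shift of $k$. The first statement follows
by induction on the dimension. By Lemma~\ref{le:hom}, $H_*FP'$ is one
dimensional and lies in degree $2a-1$, so the same argument gives the
second.
\end{proof}

\section{\texorpdfstring{Inverting $\tau$}{Inverting tau}}\label{se:tau}

Our next task is to identify both $\Db(A[\tau^{-1}])$ and $\Dcsg(A)$
with $\cT$. The main point is that every module with finitely generated
homology over $E[\tau^{-1}]$ comes from a factorisation. We prove this
by the familiar method of minimal approximations, which underlies the
triangulated form of Wakamatsu's lemma; see~\cite[Section~1]{BM}, and
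compare Krause~\cite{Kr}.

\begin{theorem}\label{th:local}
The functor $\iHom_{K[x]}(X_1,-)$ is a triangulated equivalence
$\cT\to\Db(E[\tau^{-1}])$.
\end{theorem}
\begin{proof}
The functor takes $X_1=P[\tau^{-1}]$ to the free module $E[\tau^{-1}]$,
and is bijective on $\Hom_*(X_1,Y)$ for every $Y$. By
Lemma~\ref{le:triangle} and Proposition~\ref{pr:diagonal} we have
$\cT=\langle X_1\rangle$. So the functor is fully faithful, and we may
identify $\cT$ with the subcategory $\langle E[\tau^{-1}]\rangle$ of
$\Db(E[\tau^{-1}])$.

Let $N$ be in $\Db(E[\tau^{-1}])$. Each $H_nN$ is finite dimensional
over $k$, and hence so is $\Hom(Y,N)$ for each $Y$ in $\cT$. Since
$\cT$ has only finitely many indecomposables, summing over bases of
these spaces gives a map $\rho\colon X\to N$, with $X$ in $\cT$, such
that
\[ \rho_*\colon\Hom(Y,X)\to\Hom(Y,N) \]
is surjective for all $Y$ in $\cT$. Among all maps with this property,
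choose one for which $X$ has the fewest indecomposable summands. We
show that $\rho_*$ is then injective.

Suppose that $g\colon Y\to X$ satisfies $\rho g=0$. Then $\rho$ extends
to a map $C\to N$, where $C$ is the cone of $g$. As $C$ is in $\cT$,
this extension lifts to a map $C\to X$. The composite
$\varepsilon\colon X\to C\to X$ satisfies
\[ \rho(1-\varepsilon)=0,\qquad\varepsilon g=0. \]
Write $1-\varepsilon$ as a matrix of maps between the indecomposable
summands of $X$. If some entry were an isomorphism, the first equation
would show that the restriction of $\rho$ to one summand factors
through its restriction to the sum of the others. That summand could
then be omitted, contrary to the choice of $X$. So no entry is an
isomorphism, which means that $1-\varepsilon$ is in the Jacobson
radical of $\End(X)$. Thus $\varepsilon$ is invertible, and $g=0$.

Letting $Y$ run over the shifts of $E[\tau^{-1}]$, we conclude that
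$\rho$ is an isomorphism on homology. So $N$ is in $\cT$.
\end{proof}

Write $L=K\otimes_{k[\tau]}-\colon\Db(E)\to\Db(E[\tau^{-1}])$.

\begin{proposition}\label{pr:generate}
We have $\Db(E)=\langle E,k\rangle$. The functor $L$ is essentially
surjective, and for all $M$ and $N$ in $\Db(E)$ it induces an
isomorphism
\begin{equation}\label{eq:loc}
\Hom_*(M,N)[\tau^{-1}]\longrightarrow\Hom_*(LM,LN).
\end{equation}
\end{proposition}
\begin{proof}
The map~\eqref{eq:loc} is an isomorphism for $M=E$. For $M=k$ both
sides vanish, since $k$ is a shift of $FP'$ and $\tau$ is null
homotopic on $P'$ by~\eqref{eq:theta}. So it is an isomorphism for all
$M$ in $\langle E,k\rangle$.

By Theorem~\ref{th:local} and Proposition~\ref{pr:diagonal}, every
object of $\Db(E[\tau^{-1}])$ is isomorphic to $LM$, where $M$ is a
finite sum of shifts of the modules $F(M(x^i))$. Such an $M$ lies in
$\langle E\rangle$ by Lemma~\ref{le:triangle}. In particular, $L$ is
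essentially surjective.

Given $N$ in $\Db(E)$, choose an isomorphism $LM\cong LN$ with $M$ in
$\langle E\rangle$. By the first paragraph we may clear denominators to
obtain a map $\Sigma^{2bn}M\to N$ which $L$ makes invertible. The
homology of its cone is a finitely generated $\tau$-power torsion
module over $k[\tau]$, and so is finite dimensional. By
Lemma~\ref{le:k} the cone is in $\langle k\rangle$, and so $N$ is in
$\langle E,k\rangle$.
\end{proof}

\begin{corollary}\label{co:csg}
The functor $L$ induces an equivalence
$\Dcsg(A)\simeq\Db(A[\tau^{-1}])$.
\end{corollary}
\begin{proof}
Since $Lk=0$ there is an induced functor, and it is essentially
surjective. On any object of $\Db(E)$, the cone of $\tau$ has finite
dimensional homology, so $\tau$ becomes invertible in $\Dcsg(A)$ by
Lemma~\ref{le:k}. The surjectivity of~\eqref{eq:loc} now shows that the
functor is full. If it kills a fraction $\sigma^{-1}g$, then $Lg=0$. By
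the injectivity of~\eqref{eq:loc} we have $\tau^ng=0$ for some $n$, and
so the fraction is zero.
\end{proof}

\section{Koszul duality}\label{se:Koszul}

It remains to compare $A$ with $B$. We do this by showing that both
bounded derived categories are equivalent to the subcategory
$\cC=\langle P,P'\rangle$ of $\MF(S)$. The proof is a completeness
argument, in the spirit of Dwyer and Greenlees~\cite{DG}.

\begin{theorem}\label{th:global}
The functor $F\colon\cC\to\Db(E)$ is a triangulated equivalence.
\end{theorem}
\begin{proof}
We have $FP=E$ and $FP'\cong\Sigma^{2a-1}k$, so by
Proposition~\ref{pr:generate} it suffices to show that $F$ is fully
faithful. Fix $Y$ in $\cC$, and choose a quasi-isomorphism $FY\to I$ to
a homotopically injective DG module~\cite[Section~3]{Ke1}, so that
$\iHom_E(-,I)$ computes morphisms to $FY$ in $\D(E)$. Let $Z(X)$ be the
cone of the natural $S$-linear map
\begin{equation}\label{eq:compare}
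\iHom_S(X,Y)\longrightarrow\iHom_E(FX,I).
\end{equation}
Then $H_*Z$ is a cohomological functor on $\MF(S)$ which vanishes on
$P$. We must show that it vanishes on $P'$.

Multiplication by $x$ on $P'$ is the composite
\[ \Sigma^{-2a}M(\tau)\xrightarrow{[x,1]}M(x\tau)
   \xrightarrow{[1,x]}M(\tau), \]
and by Lemma~\ref{le:triangle} the cone of each factor is a shift of
$P$. So $x$ acts invertibly on $H_*Z(P')$. For a DG $S$-module $V$,
write $\Theta V$ for the homotopy limit of
\[ \cdots\xrightarrow{x}\Sigma^{-4a}V\xrightarrow{x}\Sigma^{-2a}V
   \xrightarrow{x}V. \]
Then $\Theta Z(P')\simeq Z(P')$. As $\Theta$ is exact, it is enough to
show that it takes both sides of~\eqref{eq:compare}, for $X=P'$, to
acyclic complexes.

The homology of $\iHom_S(P',Y)$ is finitely generated over $S$ and
killed by $\tau$, so it is finitely generated over $k[x]$. In each
degree the tower of homology groups is therefore eventually zero, and
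the homotopy limit is acyclic by the Milnor exact sequence. On the
other side, $\Theta\,\iHom_E(FP',I)$ is obtained by applying
$\iHom_E(-,I)$ to the homotopy colimit of
\[ FP'\xrightarrow{x}\Sigma^{2a}FP'\xrightarrow{x}\Sigma^{4a}FP'
   \xrightarrow{x}\cdots. \]
These maps are zero on homology, since $H_*FP'$ lies in a single
degree. So the homotopy colimit is acyclic, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The substitution~\eqref{eq:swap} preserves our hypotheses, leaves $S$,
$w$ and $\cC$ unchanged, and exchanges $P$ with $P'$. So
Theorems~\ref{th:model} and~\ref{th:global} also show that $B$ is
quasi-isomorphic to $\iHom_S(P',P')^{\mathsf{op}}$, and that
$F'=\iHom_S(P',-)$ is an equivalence $\cC\to\Db(B)$. We obtain an
equivalence
\[ \Sigma^{2a-1}F'F^{-1}\colon\Db(A)\longrightarrow\Db(B) \]
taking $k$ to $B$. The quasi-isomorphism~\eqref{eq:compare} for $X=P'$
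respects the action of the endomorphisms of $P'$, and so identifies
this equivalence with the Koszul duality functor, the derived functor
$\iHom_A(k,-)$. Since it takes $\Thick(k)$ to $\Thick(B)$, it induces
$\Dcsg(A)\simeq\Dsg(B)$. By Corollary~\ref{co:csg} and
Theorem~\ref{th:local} we now have
\[ \Dsg(B)\simeq\Dcsg(A)\simeq\Db(A[\tau^{-1}])\simeq\cT. \]
The category $\cT$ is Krull--Schmidt by Proposition~\ref{pr:diagonal}
and Lemma~\ref{le:iso}, and Theorem~\ref{th:T} gives the remaining
assertions.
\end{proof}

The same equivalence takes $A=FP$ to a shift of $F'P$, which is a shift
of $k$ by Lemma~\ref{le:k} for $B$. So it also induces
\begin{equation}\label{eq:reverse}
\Dsg(A)\simeq\Dcsg(B)\simeq\Db(B[x^{-1}]).
\end{equation}
By~\eqref{eq:swap}, these are Krull--Schmidt categories with
$|a|(\ell-1)$ indecomposables in $\lfloor\ell/2\rfloor$ orbits
under $\Sigma$.

\section{\texorpdfstring{The algebras $C^*BG$ and $C_*\Omega BG\phat$}
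{Cochains on BG and chains on the loop space}}\label{se:BG}

We finish by specialising to groups. As in~\cite{BG}, the passage rests
on the earlier computation of the $A_\infty$ structures
in~\cite{BG0}. For $G$ as in Theorem~\ref{th:groups}, the main theorem
of that paper states that $C_*\Omega BG\phat$ and $C^*BG$ are
quasi-isomorphic, as $A_\infty$ algebras, to $A$ and $B$ respectively,
with
\[ a=q,\qquad b=q-1,\qquad h=p^n-(p^n-1)/q,\qquad\ell=p^n. \]

\begin{proof}[Proof of Theorem~\ref{th:groups}]
By Proposition~\ref{pr:generate}, the category $\Db(A)[\tau^{-1}]$
obtained by inverting $\tau$ on graded morphism spaces is equivalent to
$\Db(A[\tau^{-1}])$. By symmetry, $\Db(B)[x^{-1}]\simeq\Db(B[x^{-1}])$.
The two lines of the theorem, and the counts of indecomposables and
orbits, are now Theorem~\ref{th:main} and~\eqref{eq:reverse} for these
values of the parameters.
\end{proof}

\end{document}
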